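\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\fff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\BP}{\mathrm{BP}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Coproducts and Torsion in the Topological\\ Hochschild Homology of $\tmf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hyslop's formula for $\THH_*(\tmf,\zz_{(2)})$. Starting from the mod $2$ homology of $\tmf$ and B\"okstedt periodicity, the argument uses no spectral sequences and no power operations. The order of the torsion is read off from the binomial coefficient $\binom{8m}{4}$, which occurs in a coproduct. The same argument removes a hypothesis from the known computation for $\ee_3$ forms of truncated Brown--Peterson spectra at odd primes.
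\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Since B\"okstedt's work \cite{Bok}, topological Hochschild homology has usually been computed in stages. One first finds the answer with $\fff_p$ coefficients, and then determines the orders of the $p$-power torsion behind it. For the connective spectrum $\tmf$ of topological modular forms with $\zz_{(2)}$ coefficients, this was done by Hyslop \cite{Hys}, who credits earlier unpublished work of Bruner and Rognes. The purpose of this paper is to give a simpler proof of that result.

Hyslop's proof computes the ring $\pi_*(\zz_{(2)}\otimes_{\tmf}\zz_{(2)})$, takes $\THH_*(\zz_{(2)})$ as input, and compares several Brun and Bockstein spectral sequences over $\sss$ and over $\tmf$. The shortest alternative we know in the literature is the method that Angeltveit, Hill and Lawson use for the Adams summand \cite[\S3.2]{AHL}, which can be applied to $\tmf$ starting from \cite[Theorem 6.2]{AR}. It obtains the first differential of the Bockstein spectral sequence from the Steenrod coaction, obtains the others from May's formula for higher Bocksteins \cite[Proposition 6.8]{May}, and uses Dyer--Lashof operations to show that the error term in that formula vanishes.

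Our main tool, which replaces all of these steps, is the coproduct. There is a map from $\THH(\tmf,\zz_{(2)})$, compatible with products and coproducts, to an algebra with homotopy ring $\zz_{(2)}[u]$, where $u$ is primitive of degree $2$. Modulo $2$, the generator $\mu^m$ in degree $16m$ maps to $u^{8m}$. The coproduct of $u^{8m}$ contains the term
\[
\binom{8m}{4}\,u^4\otimes u^{8m-4},
\]
but the source has nothing in degree $8$ that could map to $u^4$. So $\mu^m$ can lift modulo $2^n$ only if $2^n$ divides $\binom{8m}{4}$, which is an odd multiple of $2m$. The ordinary Leibniz rule gives the converse, and this determines the torsion.

Section 2 sets up the tools. In section 3 we use them to prove the following.

\begin{theorem}[{\cite[Theorems 1.1 and 3.14]{Hys}}]\label{main}
With $k$ ranging over the positive integers and $r$ over the positive odd integers,
\[
\THH_d(\tmf,\zz_{(2)})\cong
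\begin{cases}
\zz_{(2)} & \text{if } d\in\{0,9,13,22\},\\
\zz/2^k & \text{if } d=2^{k+3}r-1+j \text{ with } j\in\{0,9,13,22\},\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\noindent We follow \cite[Theorem 3.14]{Hys}; the degree ``$2r^{k+3}-1$'' in the introduction of that paper is a misprint. The other theorem in that introduction is independent of this one, and we comment on it in Remark \ref{other}.

The individual ingredients are known. The algebra with homotopy $\zz_{(2)}[u]$ is $\THH(\zz_{(2)}/\sss[z])$, whose computation is due to Bhatt, Lurie and Scholze; see \cite{BMS} and \cite[Theorem 3.1]{KN}. The coproduct on $\THH$ is studied in \cite{AR}, and the use of products and coproducts to constrain torsion goes back to Browder \cite{Bro}. Divided powers appear in the Mac\,Lane cohomology of $\zz$ in \cite{FP}. Closest to our argument, \cite[\S5]{AHL} computes cap products in terms of binomial coefficients, after the orders of the torsion have been found. What seems to be new here is that such a formula can be obtained first, and that it determines those orders.

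Section 4, which is not needed for Theorem \ref{main}, records a benefit of avoiding May's formula. At odd primes, the computation of $\THH_*(\BP\langle h\rangle,\zz_{(p)})$ for $\ee_3$ forms in \cite[Theorem 3.8]{ACH} assumes that May's error term vanishes, and this remains a running assumption in \cite{AC}. We obtain the same groups without it.

\medskip
\noindent\textbf{Notation/Conventions}
\begin{itemize}
\item We fix a prime $p$ and write $Z=\zz_{(p)}$. In section 3, $p=2$.
\item Rings are identified with their Eilenberg--Mac\,Lane spectra, tensor products are derived, and $Z$-module spectra are identified with chain complexes \cite[Theorem 7.1.2.13]{HA}.
\item For a $Z$-module spectrum $X$ we put $X/p^n=X\otimes_Z\zz/p^n$. A class in $\pi_*(X/p)$ \emph{lifts mod $p^n$} if it comes from $\pi_*(X/p^n)$.
\item We say $X$ has \emph{finite type} if it is connective and each $\pi_dX$ is finitely generated over $Z$. In that case $\pi_d(X/p)=0$ implies $\pi_dX=0$, by Nakayama's lemma.
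\end{itemize}

\section{Bar Constructions and Coproducts}

Let $K$ be a commutative ring and $A$ an augmented $\ee_\infty$-$K$-algebra. The bar construction $B(A)=K\otimes_AK$ is again an augmented $\ee_\infty$-$K$-algebra, and its formation commutes with base change in $K$. It is the realization of a simplicial module with terms $A^{\otimes_K n}$, so for $K=Z$ it has finite type whenever $A$ does. The augmentation of $A$ induces a natural algebra map
\[
\psi\colon B(A)=K\otimes_AA\otimes_AK\longrightarrow K\otimes_AK\otimes_AK\simeq B(A)\otimes_KB(A).
\]
This is the \emph{coproduct}. Its composite with the augmentation of either factor is the identity. For a map of $\ee_\infty$-rings $R\to K$, base change along $R\otimes_\sss R\to K\otimes_\sss R$ gives
\begin{equation}\label{bar}
\THH(R,K)=K\otimes_{R\otimes_\sss R}R\simeq K\otimes_{K\otimes_\sss R}K=B(K\otimes_\sss R).
\end{equation}

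We begin with two standard computations of bar constructions.

\begin{lemma}\label{koszul}
Let $A$ be an augmented $\ee_\infty$-$\fff_2$-algebra. Each $x\in\pi_dA$ with $d>0$ determines a class $\sigma x\in\pi_{d+1}B(A)$, naturally in $A$. If $\pi_*A=\fff_2[x_1,x_2,\ldots]$ with all $|x_i|>0$, then the square-free monomials in the $\sigma x_i$ form a basis of $\pi_*B(A)$.
\end{lemma}

\begin{proof}
Let $A/x$ be the cofiber of $x\colon\Sigma^dA\to A$. Since $\fff_2$ is discrete, the augmentation extends, uniquely up to homotopy, to an $A$-module map $A/x\to\fff_2$. Applying $\fff_2\otimes_A-$ gives a map $\fff_2\oplus\Sigma^{d+1}\fff_2\to B(A)$. Its first component is $1$, and its second defines $\sigma x$. In the polynomial case the $x_i$ form a regular sequence, so the product map
\[
\colim_n\,(A/x_1\otimes_A\cdots\otimes_AA/x_n)\longrightarrow\fff_2
\]
is an equivalence. Applying the symmetric monoidal functor $\fff_2\otimes_A-$ gives the basis.
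\end{proof}

Next let $\sss[z]=\Sigma^\infty_+\mathbb{N}$, and map it to $Z$ by $z\mapsto p$. Regard $Z\otimes_{\sss[z]}Z$ as a $Z$-algebra through the left factor, augmented by multiplication, and put
\[
P=B(Z\otimes_{\sss[z]}Z).
\]
For a map of $\ee_\infty$-rings $R\to Z$, applying $B$ to $Z\otimes_\sss R\to Z\otimes_{\sss[z]}Z$ gives an algebra map
\[
\phi\colon\THH(R,Z)\longrightarrow P
\]
which commutes with $\psi$. We compute $\pi_*P$ as in \cite[Theorem 3.1]{KN}, using B\"okstedt periodicity: $\THH_*(\fff_p)=\fff_p[u]$ with $|u|=2$ (\cite{Bok}, \cite[Theorem 1.1]{KN}).

\begin{lemma}\label{P}
The reduction of $\phi$ mod $p$ is the natural map $\THH(R,\fff_p)\to\THH(\fff_p)$. Moreover $\pi_*P=Z[u]$, with $|u|=2$ and $\psi(u)=u\otimes1+1\otimes u$.
\end{lemma}

\begin{proof}
The map $\sss[z]\to\fff_p$ factors through the map $\sss[z]\to\sss$ sending $z$ to $0$. Hence
\[
\fff_p\otimes_{\sss[z]}Z\simeq\fff_p\otimes_\sss(\sss\otimes_{\sss[z]}Z)\simeq\fff_p\otimes_\sss\fff_p
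\]
as algebras under $\fff_p\otimes_\sss Z$. Applying $B$ proves the first claim.

The module $Z\otimes_{\sss[z]}Z\simeq Z\otimes_{Z[z]}(Z\otimes_\sss Z)$ is the cofiber of $z-p$ acting on $Z\otimes_\sss Z$. It therefore has finite type, and so does $P$. Since $\pi_*(P/p)=\fff_p[u]$ is concentrated in even degrees, $\pi_*P$ is even and free, and is polynomial on a lift of $u$. Finally, $\pi_2(P\otimes_ZP)$ has basis $u\otimes1$, $1\otimes u$, and the two augmentations show that both coefficients of $\psi(u)$ equal $1$.
\end{proof}

The next proposition is the key step. It will bound the torsion from above.

\begin{proposition}\label{upper}
Let $X=\THH(R,Z)$, and let $y\in\pi_{2N}(X/p)$ satisfy $\phi(y)\neq0$. Suppose that $\pi_{2i}(X/p)=0$ for some $0\le i\le N$. If $y$ lifts mod $p^n$, then $p^n$ divides $\binom Ni$.
\end{proposition}

\begin{proof}
As a $Z$-module, $P$ is free on the powers of $u$. Let $c\colon P\to\Sigma^{2N-2i}Z$ be the projection taking the coefficient of $u^{N-i}$. Naturality of $\psi$ gives a commutative diagram of $Z$-modules
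\[
\begin{CD}
X @>{\psi}>> X\otimes_ZX @>{1\otimes c\phi}>> \Sigma^{2N-2i}X\\
@V{\phi}VV @V{\phi\otimes\phi}VV @VV{\phi}V\\
P @>{\psi}>> P\otimes_ZP @>{1\otimes c}>> \Sigma^{2N-2i}P.
\end{CD}
\]
Reduce the diagram mod $p^n$, and let $\tilde y\in\pi_{2N}(X/p^n)$ lift $y$. The top row sends $\tilde y$ into $\pi_{2i}(X/p^n)$. This group is zero, because $X/p^n$ is an iterated extension of copies of $X/p$. On the other hand, $\phi(\tilde y)=au^N$ for a unit $a\in\zz/p^n$. Since $\psi(u^N)=(u\otimes1+1\otimes u)^N$, the bottom row sends this class to $a\binom Niu^i$. Thus $\binom Ni=0$ in $\zz/p^n$.
\end{proof}

The bound from below is the classical consequence of the Leibniz rule (cf.\ \cite{Bro}).

\begin{lemma}\label{lower}
Let $X$ be a connective $\ee_\infty$-$Z$-algebra, and let $y\in\pi_*(X/p)$ have even degree. If $p^n$ divides $pm$, then $y^m$ lifts mod $p^n$.
\end{lemma}

\begin{proof}
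Represent $X$ by a bounded below complex of free $Z$-modules, and its product by a chain map. The obstruction to lifting from $X/p^j$ to $X/p^{j+1}$ is the connecting map
\[
\delta\colon\pi_*(X/p^j)\to\pi_{*-1}(X/p),\qquad [a]\mapsto[p^{-j}\,da],
\]
which is a derivation by this formula. If $w\in\pi_*(X/p^j)$ has even degree, then $\delta(w^p)=pw^{p-1}\delta(w)=0$. By induction, $y^{p^{n-1}}$ lifts mod $p^n$, and hence so do all of its powers.
\end{proof}

We end the section by translating between lifts and torsion.

\begin{lemma}\label{cyclic}
Let $X$ be a $Z$-module spectrum of finite type.
\begin{enumerate}
\item If $\pi_{d-1}(X/p)=0$, then every class in $\pi_d(X/p)$ comes from $\pi_dX$.
\item Suppose that $\pi_d(X/p)$ and $\pi_{d-1}(X/p)$ are one-dimensional, and that a generator of the former lifts mod $p^k$ but not mod $p^{k+1}$. Then there is a map $\Sigma^{d-1}\zz/p^k\to X$ which is an isomorphism on mod $p$ homotopy in degrees $d-1$ and $d$.
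\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the obstruction lies in $\pi_{d-1}X=0$. For (2), since $Z$ is a principal ideal domain, $X$ is a direct sum of shifts of cyclic modules. Exactly one summand contributes to $\pi_d(X/p)$, and it has the form $\Sigma^dZ$, $\Sigma^d\zz/p^j$ or $\Sigma^{d-1}\zz/p^j$. In the first two cases the generator would lift mod every power of $p$. In the third it is the top class of the complex $Z\xrightarrow{p^j}Z$, which lifts mod $p^n$ exactly when $n\le j$. So $j=k$, and we take the inclusion of this summand.
\end{proof}

\section{The THH of \texorpdfstring{$\tmf$}{tmf} with Coefficients}

In this section $p=2$ and $T=\THH(\tmf,Z)$. The homotopy groups of $\tmf$ are finitely generated (see \cite{BR}), so $Z\otimes_\sss\tmf$ and $T$ have finite type. By Milnor \cite{Mil},
\[
\pi_*(\fff_2\otimes_\sss\fff_2)=\fff_2[\zeta_1,\zeta_2,\ldots],\qquad|\zeta_i|=2^i-1,
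\]
where we use the conjugate generators. By a theorem of Hopkins and Mahowald, proved in \cite[Theorem 5.13]{Mat}, the map $\tmf\to\fff_2$ identifies $\pi_*(\fff_2\otimes_\sss\tmf)$ with the subring
\[
\fff_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\ldots].
\]

\begin{example}\label{F2}
Lemma \ref{koszul}, applied to $\fff_2\otimes_\sss\fff_2$, shows that each $\sigma\zeta_i$ is nonzero in $\THH_*(\fff_2)=\fff_2[u]$. In particular $\sigma\zeta_4=u^8$.
\end{example}

We first recover the mod $2$ groups (cf.\ \cite[Theorem 6.2]{AR}). In the homotopy of $T/2=B(\fff_2\otimes_\sss\tmf)$, put
\[
\lambda_1=\sigma(\zeta_1^8),\qquad\lambda_2=\sigma(\zeta_2^4),\qquad\lambda_3=\sigma(\zeta_3^2),\qquad\mu=\sigma\zeta_4.
\]
These classes have degrees $9$, $13$, $15$ and $16$.

\begin{proposition}\label{modtwo}
The monomials $\lambda_1^{e_1}\lambda_2^{e_2}\lambda_3^{e_3}\mu^m$, with $e_i\in\{0,1\}$ and $m\ge0$, form a basis of $\pi_*(T/2)$, and $\phi(\mu^m)=u^{8m}$. Each $\pi_d(T/2)$ has dimension at most one, and $\pi_8(T/2)=\pi_{12}(T/2)=0$.
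\end{proposition}

\begin{proof}
By Lemma \ref{koszul}, a basis consists of the square-free monomials in $\lambda_1,\lambda_2,\lambda_3$ and the classes $\sigma\zeta_i$ of degree $2^i$, for $i\ge4$. Those in the $\lambda_i$ alone have degrees
\[
0,\ 9,\ 13,\ 22,\ 15,\ 24,\ 28,\ 37,
\]
which are distinct mod $16$. By binary expansion, there is exactly one square-free monomial $b_m$ in the $\sigma\zeta_i$ in each degree $16m$. This proves the claims about dimensions. By Lemma \ref{P} and Example \ref{F2}, $\phi(\mu^m)=u^{8m}$. So $\mu^m$ is nonzero, and must equal $b_m$.
\end{proof}

\begin{proposition}\label{lifts}
For $m,n\ge1$, the class $\mu^m$ lifts mod $2^n$ if and only if $2^n$ divides $2m$.
\end{proposition}

\begin{proof}
If $2^n$ divides $2m$, apply Lemma \ref{lower}. Conversely, suppose that $\mu^m$ lifts mod $2^n$. Since $\pi_8(T/2)=0$, Proposition \ref{upper} with $N=8m$ and $i=4$ shows that $2^n$ divides
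\[
\binom{8m}{4}=2m\cdot\frac{(8m-1)(4m-1)(8m-3)}{3},
\]
and the fraction is an odd integer.
\end{proof}

\begin{theorem}[Theorem \ref{main}]\label{split}
Let $M=Z\oplus\bigoplus_{m\ge1}\Sigma^{16m-1}Z/(2m)$. There is an equivalence of $Z$-modules
\[
\THH(\tmf,\zz_{(2)})\simeq M\oplus\Sigma^9M\oplus\Sigma^{13}M\oplus\Sigma^{22}M.
\]
In particular, the groups $\THH_*(\tmf,\zz_{(2)})$ are those listed in Theorem \ref{main}.
\end{theorem}

\begin{proof}
For $m\ge1$, the groups $\pi_{16m}(T/2)$ and $\pi_{16m-1}(T/2)$ have bases $\mu^m$ and $\lambda_3\mu^{m-1}$. Proposition \ref{lifts} and Lemma \ref{cyclic}(2) give a map $\Sigma^{16m-1}Z/(2m)\to T$ which hits both classes mod $2$. Together with the unit, these maps define $f\colon M\to T$, which identifies $\pi_*(M/2)$ with the span of the monomials $\lambda_3^{e_3}\mu^m$.

Since $\pi_8(T/2)=\pi_{12}(T/2)=0$, Lemma \ref{cyclic}(1) lifts $\lambda_1$ and $\lambda_2$ to $\pi_*T$. Multiplying $f$ by these lifts gives
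\[
(f,\ \lambda_1f,\ \lambda_2f,\ \lambda_1\lambda_2f)\colon M\oplus\Sigma^9M\oplus\Sigma^{13}M\oplus\Sigma^{22}M\longrightarrow T.
\]
By Proposition \ref{modtwo}, this is an equivalence mod $2$. Its cofiber has finite type, and is therefore zero.

To read off the groups, write $m=2^{k-1}r$ with $r$ odd. Then $Z/(2m)=\zz/2^k$ and $16m-1=2^{k+3}r-1$. The four torsion families lie in degrees $15,8,12,5$ mod $16$, and the free summands lie in degrees $0,9,13,6$ mod $16$, so no two summands share a degree.
\end{proof}

\begin{remark}\label{other}
We have not used or reproved \cite[Theorem 1.2]{Hys}. For a suitably structured $R$-algebra $S\simeq R/x^k$ with $|x|>0$ and $k>1$, and for $K=\pi_0R$, it asserts that
\[
\THH(S,K)\simeq\THH(R,K)\otimes_KB(K\otimes_RS).
\]
That statement needs a further hypothesis. Take the rational algebras $S=\Lambda_\qq(x)\otimes\qq[t]$ and $R=\Lambda_\qq(x)\otimes\qq[t^2]$, with zero differential, $|x|=1$ and $|t|=4$. Then $S\simeq R\oplus\Sigma^4R$ is the cofiber of $x^3=0$. The two sides have Poincar\'e series $\frac{1+s^5}{1-s^2}$ and $\frac{1+s^9}{(1-s^2)(1-s^5)}$, which differ in degree $9$.
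\end{remark}

\section{The THH of Truncated Brown--Peterson Spectra}

Now let $p$ be odd, and let $R$ be an $\ee_3$ form of $\BP\langle h\rangle$. This means a complex oriented $p$-local $\ee_3$-ring for which $Z[v_1,\ldots,v_h]\to\pi_*R$ is an isomorphism. Put $q=2p^{h+1}$. We take as input the unconditional mod $p$ computation \cite[Proposition 2.9]{ACH},
\[
\THH_*(R,\fff_p)=\Lambda(\lambda_1,\ldots,\lambda_{h+1})\otimes\fff_p[\mu],\qquad|\lambda_i|=2p^i-1,\quad|\mu|=q.
\]
In the notation of its proof, $\mu$ has Hurewicz image $\sigma\bar\tau_{h+1}-\bar\tau_0\lambda_{h+1}$. In the homology of $\THH(\fff_p)$, the odd homotopy class $\lambda_{h+1}$ becomes zero, while $\sigma\bar\tau_{h+1}=(\sigma\bar\tau_0)^{p^{h+1}}\ne0$ by \cite[Theorem 5.12]{AR} and its proof. So every power of $\mu$ has nonzero image in $\THH_*(\fff_p)$.

\begin{theorem}
There is an equivalence of $Z$-modules
\[
\THH(R,Z)\simeq\Lambda_Z(\lambda_1,\ldots,\lambda_h)\otimes_Z\Bigl(Z\oplus\bigoplus_{m\ge1}\Sigma^{qm-1}Z/(pm)\Bigr).
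\]
\end{theorem}

\begin{proof}
As in \eqref{bar}, $X=\THH(R,Z)\simeq B(Z\otimes_\sss R^{\mathrm{op}})$ has finite type. The bar construction is symmetric monoidal on augmented $\ee_1$-algebras, so $X$ is an $\ee_2$-$Z$-algebra by \cite[Theorem 5.1.2.2]{HA}. Hence the rings $\pi_*(X/p^j)$ are graded commutative, which is all the commutativity used in Lemma \ref{lower}. Proposition \ref{upper} also applies. Its proof uses the coproduct of $X$ only as a natural map of $Z$-modules, and the formula for $\psi$ defines such a map for every augmented $\ee_1$-algebra.

For $1\le i\le h+1$, the algebra $\Lambda(\lambda_1,\ldots,\lambda_{i-1})$ lies in degrees less than $2p^i-2$ and is zero in degree $1$. It follows that $\pi_*(X/p)$ vanishes in degree $2p^h$ and in the degrees $2p^i-2$ for $1\le i\le h$. It also follows that for $m\ge1$ it has bases $\mu^m$ and $\lambda_{h+1}\mu^{m-1}$ in degrees $qm$ and $qm-1$. Next,
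\[
\binom{p^{h+1}m}{p^h}=pm\binom{p^{h+1}m-1}{p^h-1},
\]
and the last binomial coefficient is $1$ mod $p$ by Lucas's theorem. So Proposition \ref{upper} and Lemma \ref{lower} show that $\mu^m$ lifts mod $p^n$ exactly when $p^n$ divides $pm$.

Lemma \ref{cyclic} now supplies integral lifts of $\lambda_1,\ldots,\lambda_h$, and a map
\[
Z\oplus\bigoplus_{m\ge1}\Sigma^{qm-1}Z/(pm)\longrightarrow X
\]
which on mod $p$ homotopy is the inclusion of $\Lambda(\lambda_{h+1})\otimes\fff_p[\mu]$. Multiplying it by the square-free monomials in the lifts gives a mod $p$ equivalence between modules of finite type, and hence an equivalence.
\end{proof}

\end{document}
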